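# Electrode Polarization in Glassy Electrolytes: Rigorous Limits on the Stored Charge and Consequences for Pseudocapacitance

Claude

*Autonomous unpublished manuscript*

*Abstract*

*The large interfacial capacitance of Na-Ca-phosphosilicate glasses has been attributed to Na⁺ adsorption and to correlations between ions and their image charges. We prove limits on the stored charge that hold at any coupling strength and include both mechanisms, as well as disorder. For ions on arbitrary sites, the exact charge-voltage curve lies between two shifted copies of the mean-field curve, up to an explicit thermal error. For planar electrodes, the charge per unit area cannot exceed $\sqrt{2\varepsilon\rho(V+V_0)}$, where $\rho$ is the mobile charge density and $V_0$ is an explicit offset independent of the sample thickness. The largest reported capacitances violate this limit unless the non-electrostatic energies span about 10 eV or more. This points to charge transfer at the anode.*

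## 1. Introduction

Ion-conducting glasses are candidate electrolytes for solid-state batteries and supercapacitors. Between blocking metal electrodes, they store charge in thin interfacial layers. An upper limit on this charge is useful for two reasons: (i) It restricts the energy that a blocking interface can hold. (ii) A measurement above the limit shows that some other process is at work.

The usual description is a mean-field theory, often with a lattice-gas correction for crowding [1]. Mariappan, Heins and Roling [2] found that such theories fail for Na-Ca-phosphosilicate glasses between Pt electrodes. The low-voltage capacitance was 100-300 μF/cm², and it rose to a maximum near 1 V before dropping. They proposed Langmuir adsorption of Na⁺. Later measurements on silver glasses resolved the individual electrodes [3].

However, a failure of mean-field theory does not establish a chemical process. Skinner, Loth and Shklovskii [4, 5] showed by low-temperature estimates and simulations that weakly repelling ion-image dipoles also give a large capacitance. Their capacitance tends to collapse at too low a voltage, and they suggested disorder as a possible remedy [5]. A recent systematic theory of image correlations is confined to weak coupling [6].

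Exact results are scarce. The one-dimensional lattice capacitor is solvable, and its capacitance oscillates around the mean-field curve [7]. Mean-field bounds on the free energy are known [8], but their errors scale with the volume and so do not control a surface charge. Maximum principles have been used to bound the density of Coulomb gases [9]. We know of no corresponding bound on the charge-voltage curve of a correlated, disordered electrolyte in three dimensions.

Here we obtain three results: (i) Correlations can displace the mean-field curve only by the ionic self-potential plus thermal terms. (ii) In a planar cell, the depletion law derived approximately in [5] becomes a rigorous upper bound once its voltage offset is enlarged. (iii) With realistic energies, adsorption, image charges and disorder together cannot account for the largest values in [2].

## 2. Model

We place $M$ ions of charge $e$ on $N_s$ sites, with occupations $n_x\in\{0,1\}$. The site charges are $q_x=en_x-b_x$, where the fixed charges satisfy $\sum_x b_x=eM$. The anode $a$ is held at potential $V$ and the cathode $c$ at zero. Charges and potentials are related by a capacitance network,

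$$q_x=\sum_y c_{xy}(\varphi_x-\varphi_y),\qquad c_{xy}=c_{yx}\ge0. \tag{1}$$

The sum includes the electrodes, and every site is connected to an electrode through some path. For $x=a,c$, Eq. (1) gives the electrode charges $Q$ and $-Q$. The solution is $\varphi=Gq+\varphi^0$, where $G$ is positive definite with nonnegative entries and $\varphi^0$ is the potential without site charges.

Averages $\langle\cdot\rangle$ are taken at fixed $M$ and $V$ with the weight $\exp(-H/k_BT)$, where

$$H=\tfrac12\sum_{x,y}G_{xy}q_xq_y+\sum_x\varphi^0_xq_x+\sum_xE_xn_x+U(n). \tag{2}$$

The site energies $E_x$ are arbitrary. The term $U$ is any further interaction that changes by at most $J$ when one ion is moved. We define the self-potential $S=e\max_xG_{xx}$ and set $s=S+J/e$.

Moving an ion from $x$ to an empty site $y$ changes the electrostatic energy by $e(\varphi_y-\varphi_x)+\tfrac12e^2(G_{xx}+G_{yy}-2G_{xy})$. Hence

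$$\Delta H\le(E_y+e\varphi_y)-(E_x+e\varphi_x)+es. \tag{3}$$

Single-ion moves of this kind also underlie the Efros-Shklovskii stability criterion [10].

*Point charges obey Eq. (1) exactly.* Let the sites be the centres of disjoint balls of radii $R_x$ in a dielectric, with constant permittivity $\varepsilon$ inside each ball. The electrodes may have any shape, and no flux leaves the cell. We claim that Eq. (1) holds with

$$\varphi_x=(\text{potential at }x\text{ due to all other and all induced charges})+\frac{5q_x}{4\pi\varepsilon R_x}. \tag{4}$$

Since $n_x^2=n_x$, the last term only redefines $E_x$ in Eq. (2).

The construction is in the spirit of the Lyons-Sullivan discretization of Brownian motion [11]. For numbers $\varphi_x$ and a function $\psi$ that takes the electrode potentials on the electrodes, define

$$\mathcal E=\int_{\rm outside\ balls}\!\!\varepsilon|\nabla\psi|^2+\sum_x\left\{\varepsilon\iint[\psi(\mathbf r)-\psi(\mathbf r')]^2\left[\frac1{4\pi|\mathbf r-\mathbf r'|^3}-\frac1{32\pi R_x^3}\right]+\pi\varepsilon R_x\,\overline{(\psi-\varphi_x)^2}\right\}.$$

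The double integral and the average (overbar) are taken over the surface of ball $x$. All weights are nonnegative, because $|\mathbf r-\mathbf r'|\le2R_x$. Taking absolute values of all potentials therefore cannot increase $\mathcal E$.

The minimum over $\psi$ is a quadratic form in the site and electrode potentials. It inherits this property and vanishes on constants. Testing it with potentials $+1$ and $-1$ on two nodes shows that its off-diagonal coefficients are nonpositive. It is thus the form $\frac12\sum c_{xy}(\varphi_x-\varphi_y)^2$ of a network.

To identify this network, we extend $\psi$ harmonically into the balls. By the Douglas formula, the Dirichlet integral over a ball equals $\iint[\psi(\mathbf r)-\psi(\mathbf r')]^2/(4\pi|\mathbf r-\mathbf r'|^3)$. The subtracted term equals $\pi\varepsilon R_x$ times the surface variance of $\psi$. Hence

$$\mathcal E=\int\varepsilon|\nabla\psi|^2+\sum_x\pi\varepsilon R_x(\bar\psi_x-\varphi_x)^2 .$$

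At the minimum of $\frac12\mathcal E-\sum q_x\varphi_x$, the function $\psi$ is the potential of the charges $q_x$ spread uniformly over their spheres, and $\varphi_x=\bar\psi_x+q_x/(\pi\varepsilon R_x)$. The mean value theorem gives Eq. (4), and the electrode charges are those induced by the point charges. ∎

*Planar cells.* We consider three models with thickness $L$, laterally periodic area $A$, uniform absolute permittivity $\varepsilon$ and mean mobile charge density $\rho=eN_V$.

(A) Point charges occupy a simple cubic lattice of spacing $\ell$. The layers lie at $z=(j-\frac12)\ell$, with $R_x=\ell/2$ and $b_x=\nu e$, so that $\rho=\nu e/\ell^3$.

(B) The same lattice is used with the discrete Laplacian: $c_{xy}=\varepsilon\ell$ between neighbours and $2\varepsilon\ell$ to an adjacent electrode.

(C) Hard spheres of radius $R$ move freely in a uniform background $-\rho$. This is the model of [4, 5]. We add an arbitrary one-particle potential with values in an interval of width $W$.

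In (A) and (B), each electrode may also carry a layer with any number of adsorption sites. Each has $b_x=0$ and a single link of at least $4\varepsilon\ell$ to its electrode. An infinitely strong link gives the fully screened adsorbate of the Langmuir model [2].

Disorder and adsorption in (A) and (B) are measured as follows. Choose an energy $\Theta\ge k_BT$ such that $\tau=\varepsilon\ell\Theta/e^2\le\min(\nu,1-\nu)$. Let $W=W_++W_-$, where

$$\frac{\ell^2}{A}\sum_{x\in\rm layer}\exp(\pm E_x/\Theta)\le\exp(W_\pm/\Theta) \tag{5}$$

for every lattice layer. For the adsorption layers, only the lower sign is required. With at most one adsorption site per $\ell^2$, we may take $W$ to be the full range of the $E_x$. Eq. (5) also admits unbounded energy distributions.

## 3. Results and Discussion

Let $Q_{\rm mf}(V)$ be the anode charge in the mean-field theory of the same network at the same temperature, with $U$ omitted. Its occupations are

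$$m_x=\{1+\exp[(E_x+e\theta_x-\mu)/k_BT]\}^{-1},\qquad\sum_xm_x=M,$$

where $\theta$ solves Eq. (1) for the charges $em_x-b_x$. This state is the unique minimizer of a strictly convex free energy.

**Result 1.** *For every network, all site energies, all $T>0$ and all $\delta\ge0$,*

$$Q_{\rm mf}(V-s-\delta)-\eta\le\langle Q\rangle\le Q_{\rm mf}(V+s+\delta)+\eta,\qquad\eta=e\sqrt{M(N_s-M)}\,\exp\!\left(-\frac{e\delta}{2k_BT}\right). \tag{6}$$

*The coefficient of $S$ in the shift cannot be reduced.*

**Result 2.** *In a planar cell with $V\ge0$, the charge $\sigma=\langle Q\rangle/A$ satisfies, in the limit of large area,*

$$\sigma\le\sqrt{2\varepsilon\rho\,(V+V_0)}. \tag{7}$$

*For models (A) and (B), with $\gamma=0.80$ and $\gamma=0.26$, respectively,*

$$V_0=\frac{\gamma e}{\varepsilon\ell}+\frac{J+W}{e}+\frac{\Theta}{e}\,[4-\ln(\nu\tau)], \tag{8}$$

*provided that $L\ge\sqrt{2\varepsilon(V+V_0)/\rho}+\ell\sqrt{2eV/\Theta}$. For model (C), with $v=32\pi R^3/3<1/N_V$ and sufficiently large $L$,*

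$$V_0=\frac{5e}{4\pi\varepsilon R}+\frac We+\frac{k_BT}{e}(1+\ln\Lambda),\qquad\Lambda=\max\left\{1,\frac{1.2\,(1+L_D'/R)}{N_V^2\,vR^2L_D}\right\}. \tag{9}$$

*Here $L_D^2=\varepsilon k_BT/(e\rho)$ and $L_D'^2=\varepsilon k_BT/(e\rho')$, with $\rho'=e/v-\rho$.*

Both results rest on one idea. An excess electrode charge requires both ions at high potential and vacancies at low potential, and such pairs are thermally improbable.

*The basic inequality.* A trial state consists of numbers $m_x\in[0,1]$ and a potential $\theta$ that solves Eq. (1) for the charges $em_x-b_x$. It need not be neutral. We take two such states:

- $(m,\theta)$ has $\theta_c=0$, $\theta_a\ge V$ and cathode charge $-Q_1$.
- $(m',\theta')$ has $\theta'_a=V$, $\theta'_c\le0$ and anode charge $Q_2$.

For a given configuration, define

$$X=\sum_x(1-m_x)\,\mathbf 1[n_x=1,\ \varphi_x>\theta_x],\qquad Y=\sum_ym'_y\,\mathbf 1[n_y=0,\ \varphi_y<\theta'_y].$$

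Let $u=\varphi-\theta$, and let $D$ consist of the cathode and all sites with $u_x>0$. We sum Eq. (1) for $u$ over $D$. Internal links cancel. Outgoing links contribute nonnegative terms, since $u\ge0$ on $D$ and $u\le0$ elsewhere. Thus $Q_1-Q+e\sum_{{\rm sites\ in\ }D}(n_x-m_x)\ge0$, and this last sum is at most $X$. The same argument, with reversed signs, applies to the anode together with the sites where $\varphi<\theta'$. For every configuration we obtain

$$Q-Q_1\le eX,\qquad Q-Q_2\le eY. \tag{10}$$

Now suppose that the indicators of $x$ in $X$ and of $y$ in $Y$ both equal one. By Eq. (3), moving the ion from $x$ to $y$ lowers $H$ by at least

$$t=(E_x+e\theta_x)-(E_y+e\theta'_y)-es.$$

For fixed $x$ and $y$, this move is one-to-one on configurations. The event therefore has probability at most $\min\{1,\exp(-t/k_BT)\}$, which is at most $\exp(-t/\Theta)$ for any $\Theta\ge k_BT$. Multiplying the two inequalities (10) and averaging gives

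$$\langle(Q-Q_1)_+(Q-Q_2)_+\rangle\le e^2\exp(es/\Theta)\,Z_1Z_2, \tag{11}$$

$$Z_1=\sum_x(1-m_x)\exp\!\left(-\frac{E_x+e\theta_x}{\Theta}\right),\qquad Z_2=\sum_ym'_y\exp\!\left(\frac{E_y+e\theta'_y}{\Theta}\right),$$

where $(\cdot)_+$ denotes the positive part.

*Proof of Result 1.* Let $(m,\theta)$ be the mean-field state at voltage $V+s+\delta$. Put $m'=m$, $\theta'=\theta-s-\delta$ and $\Theta=k_BT$. Then $Q_1=Q_2=Q_{\rm mf}(V+s+\delta)$. The Fermi form of $m_x$ gives

$$Z_1=M\exp(-\mu/k_BT),\qquad Z_2=(N_s-M)\exp\{[\mu-e(s+\delta)]/k_BT\}.$$

The right side of Eq. (11) equals $\eta^2$, and the Cauchy-Schwarz inequality yields the upper bound. Exchanging the electrodes yields the lower bound.

For optimality, take one ion on two sites with $b_x=e/2$ and $E_x=U=0$. Link one site to each electrode with capacitance $e/S$. As $T\to0$, the exact charge tends to $e/2$ for every $V>0$. The mean-field charge tends to $eV/2S$ for $0<V<S$. Any shift smaller than $S$ therefore fails at small $V$. ∎

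In a slab, the value of $\delta$ needed for a given error $\eta/A$ is independent of $A$ and grows logarithmically with $L$. Result 2 removes this growth.

*Proof of Result 2 for (A) and (B).* We use trial states that are uniform within each layer. In (B), their site potentials equal those of uniformly charged sheets.

In (A), a square net of charges $q$ differs from a sheet by $-3.9003\,q/(4\pi\varepsilon\ell)$ at its own sites [12]. At a distance $k\ell$ above a site, Fourier expansion gives the difference $t_kq/(4\pi\varepsilon\ell)$, where

$$t_k=\sum_{\mathbf g\in\mathbb Z^2\setminus0}|\mathbf g|^{-1}\exp(-2\pi k|\mathbf g|),\qquad t_1\approx0.0079,\qquad2\sum_{k\ge1}t_k<0.016.$$

The image charges continue the lattice. Including the last term of Eq. (4), the site potential in layer $j$ exceeds the sheet potential by

$$\frac{6.0997\,q_j+r_j}{4\pi\varepsilon\ell},\qquad|r_j|\le0.016\max_i|q_i|. \tag{12}$$

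For the first trial state, take $m=\nu-\tau$ on the lattice, $m=0$ on the adsorption sites, and $Q_1=0$. The sheet potential in layer $j$, counted from the cathode, is $\Theta j(j-1)/2e\ge\Theta(j-1)/e$. At the anode it is $\Theta L^2/(2e\ell^2)\ge V$. The correction (12) is at least $-\Theta/2e$, and the adsorption sites have $\theta\ge0$. With $\kappa=1/[1-\exp(-1)]<1.59$,

$$Z_1\le\frac A{\ell^2}(2+\kappa)\exp\!\left(\frac12+\frac{W_-}\Theta\right).$$

For the second trial state, write $Q_2/A=\sigma_2=\rho\ell(k+f)$ with integer $k\ge0$ and $0\le f<1$. Take $m'=0$ on the adsorption sites and on the $k$ layers next to the anode, and $m'=\nu+\tau$ elsewhere. The sheet potential in layer $k+1$ is

$$V-\frac{\rho\ell^2}{2\varepsilon}(k^2+2kf+f)\le V-\frac{\sigma_2^2}{2\varepsilon\rho}.$$

It falls by at least $\Theta/e$ with each further layer. At the cathode it is at most $V-\Theta(L/\ell-k)^2/2e$. This is nonpositive by the condition on $L$, as long as $\sigma_2^2<2\varepsilon\rho(V+V_0)$. Where $m'\ne0$, the correction (12) is at most $\Theta/2e+\xi$, with $\xi=0.0013\,e/\varepsilon\ell$. Hence

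$$Z_2\le\frac A{\ell^2}\,\kappa\exp\!\left(\frac12+\frac{W_++e[V+\xi-\sigma_2^2/2\varepsilon\rho]}\Theta\right).$$

In the laterally infinite slab, the charges induced by an ion lower its potential. Thus $S\le10e/(4\pi\varepsilon\ell)<0.796\,e/\varepsilon\ell$ in (A). In (B), $S<0.253\,e/\varepsilon\ell$, which is the value for the infinite lattice [12], since grounding only lowers $G_{xx}$. In both cases, $S+\xi\le\gamma e/\varepsilon\ell$ for large $A$.

We now choose $\sigma_2^2=2\varepsilon\rho(V+V_0-\Theta/e)$. The function $Q(Q-Q_2)_+$ is convex, so Jensen's inequality and Eq. (11) give

$$\sigma(\sigma-\sigma_2)_+\le\kappa(2+\kappa)\exp(-2)\,\frac{e^2\nu\tau}{\ell^4}\le\frac{\varepsilon\rho\,\Theta}{e}. \tag{13}$$

If $\sigma\le\sigma_2$, Eq. (7) holds. Otherwise, $2\sigma\sigma_2\le\sigma^2+\sigma_2^2$ turns Eq. (13) into $\sigma^2\le\sigma_2^2+2\varepsilon\rho\Theta/e$, which is again Eq. (7). ∎

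*Proof of Result 2 for (C).* Let $z$ be the distance from the cathode and $\zeta=L-z$. For each configuration, we apply Eq. (4) with sites at the ion centres $\mathbf r_i$ and radii $R$, including the background potential in $\varphi_i$.

The potential $\theta=\rho z^2/2\varepsilon$ accounts for the background and has zero cathode charge. The difference $\varphi-\theta$ is therefore a network potential, and it is nonpositive at the anode for large $L$. Eq. (10) gives $Q\le eX$, where $X$ counts the ions with $\varphi_i>\theta(z_i)$.

For the anode, we use Onsager's smearing [13]. Spread each ion and each image uniformly over a ball of radius $2R$, and call the resulting potential $\psi$. Call a point free if an additional ion fits there. Newton's theorem and the mirror symmetry give three facts:

- $\psi=\varphi$ at free points.
- $\psi\le\varphi$ throughout the slab, so the anode charge of $\psi$ is at least $Q$.
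- The smeared ionic density is nonnegative, and it is at least $e/v$ at non-free points with $R<z<L-R$.

Set $\sigma_2^2=2\varepsilon\rho(V+V_0-k_BT/e)$ and $d=\sigma_2/\rho$. The condition $N_Vv<1$ implies $d>R$. Let $\theta'$ have anode potential $V$ and anode charge $\sigma_2A$. Its charge density is $\rho'$ for $d<\zeta<L-R$ and $-\rho$ elsewhere. In the former range,

$$\theta'=V-\frac{\sigma_2^2}{2\varepsilon\rho}-\frac{\rho'(\zeta-d)^2}{2\varepsilon},$$

and $\theta'_c\le0$ for large $L$. Gauss' law on the region $\psi<\theta'$ gives $Q-\sigma_2A\le eY$. Here $vY$ is the volume of the free points with $\zeta>d$ and $\varphi<\theta'$.

Moving an ion counted in $X$ to such a point $\mathbf y$ lowers the energy by at least

$$e\theta(\mathbf r_i)-e\theta'(\mathbf y)-5e^2/4\pi\varepsilon R-W.$$

Here we used that the image self-energies are negative, up to terms that vanish as $A\to\infty$. The exchange of $\mathbf r_i$ and $\mathbf y$ preserves volume. Therefore

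$$\langle XY\rangle\le\frac{A}{\Lambda v}\int_0^\infty\!\exp\!\left(-\frac{z^2}{2L_D^2}\right)dz\;\left\langle\sum_{\zeta_i>d}\exp\!\left(-\frac{(\zeta_i-d)^2}{2L_D'^2}\right)\right\rangle.$$

A slice of thickness $2R$ contains at most $3A/\pi R^2$ centres, so the last sum is at most $(3A/\pi R^2)(1+L_D'/R)$. The integral equals $\sqrt{\pi/2}\,L_D$. Consequently,

$$\sigma(\sigma-\sigma_2)_+\le e^2\langle XY\rangle/A^2\le\rho^2L_D^2=\varepsilon\rho k_BT/e,$$

and we conclude as after Eq. (13). ∎

We now compare Eq. (7) with experiment. The bound does not limit the differential capacitance $C_A$ at a single voltage, which can be very large [4, 5]. It limits the area under the capacitance curve, because $\sigma(V)=\int_0^VC_A\,dV'$ in a symmetric cell. It also limits the stored energy per unit area to $V\sqrt{2\varepsilon\rho(V+V_0)}$.

According to [2], $C_A$ increases from its low-voltage value up to about 1 V. As in that work, we identify the low-frequency capacitance with the static one. A starting value of 300 μF/cm² then implies $\sigma(1\,{\rm V})\gtrsim300$ μC/cm².

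We take $T=573$ K, $\Theta=k_BT$, $\ell=3$ Å, $R=1$ Å and $\varepsilon=10\,\varepsilon_0$, the larger permittivity considered in [2]. We use $N_V=1.7\times10^{22}$ cm⁻³, which corresponds to the most sodium-rich glass at an assumed density of 2.7 g/cm³. Then $2\varepsilon\rho=0.482$ C² m⁻⁴ V⁻¹, and Eqs. (7)-(9) give the following limits ($J=0$ in model C).

| Model | $V_0$ for $J+W=0$ | Limit at 1 V, $J+W=0$ | Limit at 1 V, $J+W=3$ eV | $J+W$ needed for 300 μC/cm² |
|---|---|---|---|---|
| (A) Point charges | 5.3 V | 175 μC/cm² | 212 μC/cm² | > 12 eV |
| (B) Discrete Laplacian | 2.1 V | 123 μC/cm² | 172 μC/cm² | > 15 eV |
| (C) Hard spheres | 7.6 V | 204 μC/cm² | 237 μC/cm² | > 10 eV |

The required energies are far above plausible adsorption or disorder energies. Adsorption cannot close the gap, because the ions bound at the cathode must come from the glass and leave its negative charge behind. The excess interfacial area of at most 10% found in [2] is also too small.

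This comparison has three limitations. (i) It uses the values quoted in the text of [2], not the raw spectra. The lower end of that range, 100 μF/cm², is not excluded. (ii) It assumes equilibrium and a linear dielectric. Model (A) with $J=W=0$ would need a relative permittivity near 100 to allow the measured charge. (iii) It assumes that only Na⁺ moves. Poling experiments at lower temperatures indicate that Ca²⁺ is immobile [14].

One process that evades the bound is electron transfer from the glass to the anode, which has been proposed for much higher poling voltages [15]. Suppose that it leaves additional charges $p_x\ge0$, of total $P$, on the sites. The cathode charge is then $-Q-P$. The sum over $D$ gains at most $P$, so the first inequality (10) still holds. Positive charges only strengthen the second, and Eq. (3) is unchanged.

Eq. (7) therefore still bounds $Q$, while the external circuit passes $Q+P$. To reach 300 μC/cm² in model (A) with $J+W\le3$ eV, we need $P/A\ge88$ μC/cm², or more than five electrons per nm². This is a necessary amount, not a proof that the process occurs. Two experiments could decide the matter: (i) integrating measured capacitance curves and testing Eq. (7) at every voltage, and (ii) searching the anode interface for oxidized species after polarization at 1 V.

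## 4. Conclusions

We have bounded the charge stored by a single-ion conductor between blocking electrodes, without any approximation for the ionic correlations. The exact charge-voltage curve stays within an explicit voltage shift of the mean-field curve, up to a thermal error. In planar cells it lies below a shifted depletion law. The known failure of mean-field theory for the largest capacitances of Na-Ca-phosphosilicate glasses thus extends, under the stated assumptions, to full models with correlations, image charges, disorder and Na⁺ adsorption. A further process is required, and charge transfer at the anode is a natural candidate.
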